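# Thermal Tension of Spring Networks at the Rigidity Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study networks of Hookean springs at the threshold of rigidity and ask how the forces created by thermal motion vanish with the temperature $T$ in the thermodynamic limit. Simulations and self-consistent calculations have suggested various fractional powers of $T$.

We determine the power for every periodic network that carries a positive self-stress. Up to logarithmic factors the forces are of order $T^\alpha$. Here $\alpha=1/(2-\theta)$, and $\theta\in[0,1]$ is a rational exponent of the harmonic density of states. There is one exception: if $\theta>1/2$ and the vibrational entropy exerts a force along a periodic infinitesimal mechanism, then $\alpha=2/3$. For the square lattice and for a class of under-constrained lattices we also identify the limiting free energy as a function of the rescaled strain. It is given by a Gaussian variational problem.

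**Key words.** Spring networks, entropic elasticity, Gaussian approximation, self-stress, low temperature limit.

**AMS subject classifications.** 82B20, 74A25, 52C25

## 1. Introduction

Biopolymer gels, open crystal frameworks and mechanical metamaterials are often close to losing their rigidity. They then have many modes of very low frequency, and weak thermal motion has a large effect on their elasticity. The standard model consists of nodes joined by springs, with energy

$$
H=\frac12\sum_b K_b\big(|x_{b^+}-x_{b^-}|-l_b\big)^2 \tag{1.1}
$$

and Gibbs weight $e^{-H/T}$. In a stable crystal the thermal stress is of order $T$. At the threshold of rigidity it can be much larger, and we wish to find its order.

Dennison, Sheinman, Storm and MacKintosh [5] observed a shear modulus of order $T^{1/2}$ in simulations of marginal networks. Exponents close to $0.66$ and $0.8$ were reported in other regimes [5, 13]. Self-consistent and effective medium calculations give $2/3$ for square and kagome lattices [11, 12, 14] and $1/2$ for the diluted triangular lattice [14]. Lee and Merkel [9] derived an equation of state for under-constrained networks, with exponent $1/2$, by expanding the partition function of a finite network. Singular finite clusters are treated in [7], and the zero temperature theory is reviewed in [10].

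On the mathematical side, free energies of nonlinear lattice elasticity were constructed in [8], and their low temperature behaviour near a strictly stable state was analysed in [1]. We know of no earlier proof of a fractional law for (1.1) that is uniform in the size of the network.

There is a simple heuristic for such laws. Suppose that a fraction $s^\theta$ of the modes have stiffness below $s$. A tension $s$ raises their stiffness to about $s$, so each has mean square amplitude $T/s$. These transverse motions use up length, which stretches the springs. The balance $s\approx s^\theta T/s$ gives $s\approx T^{1/(2-\theta)}$.

Two things stand between this argument and a proof. The energy is not convex, so Gaussian trial measures bound the free energy from one side only. Moreover, the springs tilt by angles of order $\sqrt s$, and this changes the linearized constraints by as much as the singular values that matter. The heuristic can in fact give the wrong exponent (Example 4.5).

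We prove the missing bound by covering the configuration space with convex sets. On each set an explicit change of variables makes the stiff constraints linear, apart from a small number that we discard. The discarded constraints are selected by the barrier method of Batson, Spielman and Srivastava [2], and the tension pays for their cost.

Section 2 describes the model. Section 3 introduces the Gaussian measures and the associated variational problem. The main results are Theorems 4.1 and 4.2, which are discussed in Section 5 and proved in Section 6. The appendix contains two lemmas from linear algebra.

## 2. Set-up and Notation

### 2.1. Set-up

Consider an infinite graph placed in $\mathbb R^d$, $d\ge2$, with every spring at its natural length $l_b>0$. Springs may cross. We orient each bond $b$ and denote its direction by $\nu_b$.

**Assumptions 2.1.**

- (A-1) The network is connected and invariant under a lattice of rank $d$. It has finitely many orbits of vertices and $m<\infty$ orbits of bonds.
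- (A-2) The network is *taut*: there is a periodic assignment of strictly positive tensions to the bonds that is in equilibrium at every vertex.

**Remark 2.2.** Condition (A-2) says that the network cannot be dilated without stretching a spring. It holds for the honeycomb and diamond lattices. It also holds whenever every bond belongs to a periodic straight line of bonds.

We work on a torus of $L^d$ unit cells, with bond set $\mathfrak B$ of size $N=mL^d$. Put $\ell_b=\sqrt{K_b}\,l_b$. Let $\mathcal G\subset(\mathbb R^d)^{\mathfrak B}$ be the space of fields $\big(\sqrt{K_b}(u_{b^+}-u_{b^-})\big)_b$, where $u$ is a displacement of the vertices. For $x\in\mathbb R^d$ define

$$
e_b(x)=|\ell_b\nu_b+x|-\ell_b,\qquad q_b(x)=e_b(x)-\nu_b\cdot x .
$$

For a field $p$ we write $e(p)=(e_b(p_b))_b$, and similarly $q(p)$ and $\nu\cdot p$. The force in spring $b$ is $\sqrt{K_b}\,e_b$.

A macroscopic deformation gradient $I+\Gamma$ corresponds to the field $g(\Gamma)_b=\ell_b\Gamma\nu_b$. The energy (1.1), the partition function and the free energy are

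$$
H(p)=\tfrac12\|e(p)\|^2,\qquad Z(\Gamma)=\int_{g(\Gamma)+\mathcal G}e^{-H/T}dp,\qquad f(\Gamma)=-\frac TN\log Z(\Gamma).
$$

Let $x^\perp$ denote the part of $x$ orthogonal to $\nu_b$. Expanding $|\ell_b\nu_b+x|^2$ gives

$$
|e_b|\le|x|,\qquad 0\le q_b=\frac{|x|^2-e_b^2}{2\ell_b}=\frac{|x^\perp|^2-2(\nu_b\cdot x)q_b-q_b^2}{2\ell_b}. \tag{2.1}
$$

The function $q_b$ is Lipschitz, and it is smooth except at one point. It satisfies

$$
|\nabla q_b(x)|\le 2|x|/\ell_b,\qquad \nabla q_b(x)=x^\perp/\ell_b+O(|x|^2). \tag{2.2}
$$

The *compatibility operator* is $\mathbf C:\mathcal G\to\mathbb R^{\mathfrak B}$, $\mathbf Cp=\nu\cdot p$. We set $\mathbf A=\mathbf C^*\mathbf C$, so that $0\le\mathbf A\le I$. Elements of $\ker\mathbf C^*$ are *self-stresses*. By (A-2) there are a periodic self-stress $\omega$ and a constant $c_0>0$ with $2c_0\le\omega_b/\ell_b\le1$. The periodic elements of $\ker\mathbf C$ are *mechanisms*, and they form a space $\mathcal M$.

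### 2.2. Notation

Norms and inner products are Euclidean unless marked otherwise. We write $\mathbf 1_b$ for a coordinate vector, $\operatorname{av}(y)=N^{-1}\sum_by_b$, and $\bar y$ for the average of $y$ over lattice translations. The periodic vectors in $\mathbb R^{\mathfrak B}$ form an $m$-dimensional space $\mathcal P$. The orthogonal projection onto the periodic self-stresses is $\Pi$.

Periodic fields form spaces that do not depend on $L$. On these spaces $\|y\|\asymp\sqrt N\max_b|y_b|$, and the nonzero singular values of $\mathbf C$ are bounded below.

Constants $c,C$, and those implicit in $\lesssim$, depend only on the network and on the fixed matrices $\Gamma_1,\Gamma_2$ introduced below. All estimates are for small $T$ and $L\ge L_0(T)$. The symbol $o(\cdot)$ refers to the limit $L\to\infty$ followed by $T\to0$. Differential entropy is denoted by $\operatorname{Ent}$.

## 3. Gaussian Approximation

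### 3.1. The Harmonic Spectrum

Translation invariant operators decompose into matrices indexed by a wave vector $k$. The matrices used below are semialgebraic in the variables $\tan(k_i/2)$. A bounded semialgebraic function is continuous off a closed null set, so the normalized traces we use converge to integrals as $L\to\infty$.

In particular, $N^{-1}$ times the eigenvalue counting measure of $\mathbf A$ converges to a finite measure $\rho$ on $[0,1]$. Put

$$
\rho_0=\rho(\{0\}),\qquad n(s)=\int\min(1,s/\lambda)\,d\rho(\lambda).
$$

The function $\lambda\mapsto\rho([0,\lambda])$ is a finite sum of volumes of semialgebraic families. By the theorem of Comte, Lion and Rolin [4], such volumes are polynomials in globally subanalytic functions and their logarithms. Hence either $\rho([0,\lambda])=0$ for small $\lambda$, in which case we set $\Theta=\infty$, or

$$
\rho([0,\lambda])\sim c\,\lambda^\Theta|\log\lambda|^j\quad(\lambda\to0),\qquad \Theta\in\mathbb Q_{\ge0},\quad j\in\mathbb Z_{\ge0}.
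$$

The same alternative applies to $\rho((0,\lambda])$, which is therefore $O(\lambda^c)$. With $\theta=\min(\Theta,1)$ we obtain, for small $s$,

$$
s\le s^\theta\lesssim n(s)\lesssim s^\theta|\log s|^C. \tag{3.1}
$$

For $h\in\mathcal M$ define $\mathbf W(h):\mathcal G\to\mathbb R^{\mathfrak B}$ by $(\mathbf W(h)\xi)_b=h_b\cdot\xi_b/\ell_b$. This is the derivative of the compatibility operator along $h$. If $\theta>1/2$, then $\int\lambda^{-1/2}d\rho<\infty$, and the integral

$$
\Phi(h)=\frac1m\int\operatorname{Tr}\big[\mathbf A^{-1}\mathbf C^*\mathbf W(h)\big](k)\,\frac{dk}{(2\pi)^d} \tag{3.2}
$$

converges absolutely. Formally, $T\Phi(h)$ is the derivative of the harmonic free energy along $h$.

**Definition 3.1.** The network is *driven* if $\theta>1/2$ and $\Phi(h)\neq0$ for some $h\in\mathcal M$.

### 3.2. Gaussian Measures Under Tension

For a periodic self-stress $\sigma$, let $\mathbf D_\sigma$ be multiplication by $\sigma_b/\ell_b$. We compress it to $\mathcal G$ when adding it to $\mathbf A$. By (2.1), every $p\in g+\mathcal G$ satisfies

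$$
\langle\sigma,e\rangle=\langle\sigma,\nu\cdot g\rangle+\tfrac12\langle p,\mathbf D_\sigma p\rangle-\sum_b\frac{\sigma_be_b^2}{2\ell_b}. \tag{3.3}
$$

For a positive operator $\mathbf D$ on $\mathcal G$ put

$$
\gamma_{\mathbf D}=\mathcal N\big(0,T(\mathbf A+\mathbf D)^{-1}\big),\qquad Z_{\mathbf D}=(2\pi T)^{\dim\mathcal G/2}\det(\mathbf A+\mathbf D)^{-1/2}.
$$

We use the subscript $s$ when $\mathbf D=sI$, and $\sigma$ when $\mathbf D=\mathbf D_\sigma$. If $\mathbf D\gtrsim s$ is translation invariant and $v\sim\gamma_{\mathbf D}$, then

$$
\mathbb E(\nu_b\cdot v_b)^2\le T,\qquad \mathbb E|v_b|^2\lesssim Tn(s)/s. \tag{3.4}
$$

The Gibbs variational principle says that $-T\log Z\le\mathbb EH(p)-T\operatorname{Ent}(p)$ for any random configuration $p$. Comparing with the corresponding equality for $v\sim\gamma_{\mathbf D}$ gives

$$
-T\log\frac Z{Z_{\mathbf D}}\le\tfrac12\mathbb E\Big[\|e(p)\|^2-\|\mathbf Cv\|^2-\langle v,\mathbf Dv\rangle\Big]+T\big(\operatorname{Ent}(v)-\operatorname{Ent}(p)\big). \tag{3.5}
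$$

### 3.3. Variational Problem

We shall obtain exact asymptotics in two cases.

- **Case I.** We have $\rho_0>0$, the matrix $\mathbf C(k)$ has rank $m$ for almost every $k$, and every periodic self-stress is a multiple of $\omega$. Set $t=T^{1/2}$ and $\psi(x)=\frac{\rho_0}2\log x$.
- **Case II.** The network is the square lattice with $K_b=l_b=1$. Set $t=T^{2/3}$ and $\psi(x)=\frac2\pi\sqrt x$.

For $w\in\mathcal P$ define

$$
\mathcal F(w)=\max_\varsigma\ \operatorname{av}\big(\varsigma w-\tfrac12\varsigma^2+\psi(\varsigma)\big),
$$

where $\varsigma$ ranges over the positive periodic self-stresses. By strict concavity, and because $\psi'(0^+)=\infty$, there is a unique maximizer. It satisfies

$$
\varsigma=\Pi\big(w+\psi'(\varsigma)\big). \tag{3.6}
$$

**Lemma 3.2.** *In Cases I and II, let $\varsigma$ be a positive periodic self-stress, $\sigma=t\varsigma$ and $v\sim\gamma_\sigma$. Then*

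$$
-\frac TN\log Z_\sigma=c_{T,L}+t^2\operatorname{av}\psi(\varsigma)+o(t^2),\qquad \Pi\Big(\frac{\mathbb E|v_b|^2}{2\ell_b}\Big)_b=t\,\Pi\psi'(\varsigma)+o(t),
$$

*where $c_{T,L}$ does not depend on $\varsigma$. The second error is in the maximum norm.*

*Proof.* In Case I write $\varsigma=x\omega$. For each $k$, the difference

$$
\log\det(\mathbf A+tx\mathbf D_\omega)(k)-\log\det(\mathbf A+t\mathbf D_\omega)(k)
$$

is $O(|\log x|)$ and tends to $\dim\ker\mathbf A(k)\cdot\log x$. Dominated convergence gives the first formula.

In Case II put $\mu_i=4\sin^2(k_i/2)$, and let $\sigma_1,\sigma_2$ be the values of $\sigma$ on horizontal and vertical bonds. The two components $u_i$ of the displacement decouple, with symbols $\mu_i+\sigma_1\mu_1+\sigma_2\mu_2$. The mean of $\log(\mu_i+a^2)$ over $k_i$ is $2\operatorname{arsinh}(a/2)$, and the mean of $\sqrt{\mu_i}$ is $4/\pi$. Hence

$$
\frac{T}{2N}\log\det(\mathbf A+\mathbf D_\sigma)=c_{T,L}+\frac T\pi\big(\sqrt{\sigma_1}+\sqrt{\sigma_2}\big)+O(Tt)
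$$

for a suitable constant, which gives the first formula.

In both cases $-\log Z_\sigma$ is concave in $\varsigma$. The first formula may therefore be differentiated, and this gives the second. ∎

## 4. Low Temperature Limit

### 4.1. Main Results

Under the Gibbs measure with $\Gamma=0$, put $\tau=\max_b|\mathbb Ee_b|$ and $\tau_\omega=\operatorname{av}(\omega\,\mathbb Ee)$.

**Theorem 4.1.** *Let Assumptions 2.1 hold. Define*

$$
\alpha=\begin{cases}2/3&\text{if the network is driven},\\[2pt] 1/(2-\theta)&\text{otherwise}.\end{cases}
$$

*For small $T$ and all $L\ge L_0(T)$,*

$$
\tau\le T^\alpha|\log T|^C .
$$

*If $\alpha<1$, then also $\tau\gtrsim\tau_\omega\gtrsim T^\alpha$.*

Thus $\alpha$ is always a rational number in $[1/2,1]$. It equals $1/2$ exactly when there is a positive density of zero modes.

Call a matrix $\Gamma_1$ a *soft strain* if some periodic $h\in g(\Gamma_1)+\mathcal G$ satisfies $\nu\cdot h=0$. Among such fields we take the one that minimizes $\langle h,\mathbf D_\omega h\rangle$.

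**Theorem 4.2.** *In Cases I and II, let $\Gamma=\sqrt t\,\Gamma_1+t\,\Gamma_2$, where $\Gamma_1$ is a soft strain and $\Gamma_2$ is arbitrary. Put*

$$
w_b=\ell_b\,\nu_b\cdot\Gamma_2\nu_b+\frac{|h_b|^2}{2\ell_b},
$$

*and let $\varsigma$ be the maximizer in $\mathcal F(w)$. Then*

$$
f(\Gamma)-f(0)=t^2\big(\mathcal F(w)-\mathcal F(0)\big)+o(t^2),\qquad \mathbb Ee_b=t\varsigma_b+o(t),
$$

*where the expectation is under the Gibbs measure at strain $\Gamma$.*

### 4.2. Examples

**Example 4.3 (Lattices of straight lines).** Suppose the bonds are partitioned into periodic straight lines, and each vertex lies on exactly $d$ lines, with independent directions. The square, cubic, kagome and pyrochlore lattices are of this kind.

Describe the displacement of a vertex by its components along its $d$ lines. The linearized constraints then split into difference operators along the lines. As a map on displacements, their least singular value at $k$ is comparable to $\min_j|1-e^{ik\cdot a_j}|$, where the $a_j$ are the periods of the lines. The norm of $\mathcal G$ is bounded by that of the displacements, and the two are comparable away from $k=0$. Hence $\rho([0,\lambda])\asymp\sqrt\lambda$ and $\alpha=2/3$.

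For the square lattice at $\Gamma=0$, equation (3.6) gives

$$
\mathbb Ee_b\sim(T/\pi)^{2/3}.
$$

**Example 4.4 (Under-constrained lattices).** In Case I, rescale $\omega$ so that $\operatorname{av}(\omega^2)=1$, and write $t\varsigma=s\omega$. Then (3.6) reads

$$
s-\frac{\rho_0T}{2s}=t\operatorname{av}(\omega w).
$$

This is the equation of state of Lee and Merkel [9], now in the thermodynamic limit.

In the honeycomb and diamond lattices, force balance makes any self-stress constant, so Case I applies. Here $\rho_0=1/3$ and $\rho_0=1/2$ respectively. With unit springs and $\Gamma=0$, the mean forces are asymptotic to $\sqrt{T/6}$ and $\sqrt T/2$.

**Example 4.5 (A driven network).** Let $X$ be $\mathbb Z^3$ with springs along the three coordinate vectors and their three pairwise sums. Its dynamical matrix satisfies $D(k)\gtrsim|k|^2$ on $[-\pi,\pi]^3$, so $G=\int D(k)^{-1}dk/(2\pi)^3$ is finite.

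Making the springs along the first axis stiff sends $G_{11}$ to zero, while $G_{22}$ stays bounded below. We may therefore assume that $G$ is not scalar. Choose a primitive lattice vector $a$ and a vector $\eta\perp a$ with $a\cdot G\eta\ne0$.

Add a copy $Y$ of $X$, shifted by $a/2$. Join each $y\in Y$ to $y\pm a/2$ by springs of stiffness $\delta K_\pm$, where $K_+\ne K_-$. The resulting network is taut. Since $\mathbf A(k)\gtrsim|k|^2$, it has $\theta=1$.

Translating $Y$ by $\eta$ is a mechanism $h$. By (3.2), $\Phi(h)$ is a positive multiple of

$$
K_-\,a\cdot G_-\eta-K_+\,a\cdot G_+\eta,
$$

where $G_\pm$ is the covariance of $u_y-u_{y\pm a/2}$ in the harmonic crystal at unit temperature. By dominated convergence, $G_\pm\to2G$ as $\delta\to0$. For small $\delta$ the network is therefore driven. Its exponent is $2/3$, although the heuristic of Section 1 predicts $1$.

## 5. Conclusion

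### 5.1. Interpretation

Theorem 4.1 identifies two sources of anomalous tension. One is the length stored in soft fluctuations, which is measured by the density of states. The other is a displacement of the mean configuration. An entropic force of order $T$ pushes a mechanism against an energy that is quartic in its amplitude. The amplitude is then of order $T^{1/3}$, and the tension is of order $T^{2/3}$.

Theorem 4.2 also gives the response to shear. For a simple shear $\gamma$ of order $T^{1/3}$, the limiting free energy per unit area of the square lattice has curvature $(T/\pi)^{2/3}$ at $\gamma=0$. This is the exponent predicted in [11, 14].

### 5.2. Limitations

The shear modulus just described is that of the limiting free energy. We do not prove that a second derivative at fixed $T$ commutes with the limit. We also do not know whether the logarithm in Theorem 4.1 can be removed when $\alpha<1$.

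The exponent $1/2$ does not require periodicity (Remark 6.5). However, the randomly diluted lattices of [5] need not be taut, and our results do not cover them.

## 6. Proofs of Main Results

### 6.1. Straightening the Constraints

Fix $\Lambda>0$ smaller than the nonzero eigenvalues of $\mathbf A$ on periodic fields. Define

$$
\mathbf P=\mathbb 1_{(\Lambda,1]}(\mathbf C\mathbf C^*),\qquad \mathbf S=I-\mathbf P,\qquad \mathbf R=\mathbf C^*(\mathbf C\mathbf C^*)^{-1}\mathbf P .
$$

Then $\mathbf C\mathbf R=\mathbf P$, $\|\mathbf R\|\le\Lambda^{-1/2}$, $\|\mathbf S\mathbf C\|\le\Lambda^{1/2}$, and $\mathbf S=\Pi$ on $\mathcal P$. Put

$$
r_b=\mathbf R\mathbf 1_b,\qquad \kappa=1+N^{-1}\|\mathbf R\|_{HS}^2,\qquad \varphi_b=\ell_b^{-1}(r_b)_b^\perp .
$$

The field $\varphi$ is periodic, and

$$
\|r_b\|^2\lesssim\kappa\lesssim n(\Lambda)/\Lambda,\qquad \langle\varphi,h\rangle=\operatorname{Tr}\big(\mathbf R\mathbf W(h)\big)\quad(h\in\mathcal M). \tag{6.1}
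$$

For $B\subset\mathfrak B$ let $U_B=\operatorname{span}\{\mathbf P\mathbf 1_b:b\in B\}$.

**Lemma 6.1.** *Let $0<\eta\le1/2$. There are closed convex sets $\Omega_B\subset g+\mathcal G$ and Lipschitz maps $\Psi_B$ of $g+\mathcal G$ into itself, indexed by $B\subset\mathfrak B$, with the following properties.*

1. *Every $p$ lies in some $\Omega_B$ with $|B|\lesssim\eta^{-2}\kappa\|p\|^2$.*
2. *On $\Omega_B$ the map $\Psi_B$ is injective, and $\|\Psi_B(p)-p\|\le\eta\|p\|$.*
3. *Almost everywhere on $\Omega_B$ its Jacobian satisfies $\log J_B(p)\ge\langle\varphi,p\rangle-C\kappa\|p\|^2-|B|$.*
4. *We have $e(p)\in\nu\cdot\Psi_B(p)+\mathbf Sq(p)+U_B$.*

*Proof.* Let $\mathbf Q$ be the orthogonal projection of $\mathcal G$ onto $\{r_b:b\in B\}^\perp$. Set $\Psi_B(p)=p+\mathbf Q\mathbf Rq(p)$. Let $\Omega_B$ consist of those $p\in g+\mathcal G$ for which

$$
\sum_b(2|p_b|/\ell_b)^2\langle r_b,\mathbf Q\xi\rangle^2\le\eta^2\|\xi\|^2\qquad\text{for all }\xi\in\mathcal G. \tag{6.2}
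$$

Part 1 follows from Lemma A.1, applied to the vectors $2|p_b|r_b/\ell_b$.

Condition (6.2) defines a convex subset of $(\mathbb R^d)^{\mathfrak B}$ that contains $0$. By (2.2) and Cauchy–Schwarz along segments, $\mathbf Q\mathbf Rq$ is $\eta$-Lipschitz on this set. Since $q(0)=0$, part 2 follows.

For any matrix $X$ with $\|X\|\le1/2$,

$$
|\log\det(I+X)-\operatorname{Tr}X|\le\|X\|_{HS}^2. \tag{6.3}
$$

Apply this to $X=\mathbf Q\mathbf R\,Dq(p)|_{\mathcal G}$. By (2.2) and (6.1), we have $\|\mathbf R\,Dq\|_{HS}^2\lesssim\kappa\|p\|^2$ and

$$
\operatorname{Tr}(\mathbf R\,Dq|_{\mathcal G})=\sum_b\nabla q_b(p_b)\cdot(r_b)_b=\langle\varphi,p\rangle+O(\kappa\|p\|^2).
$$

Inserting $\mathbf Q$ changes this trace by at most $|B|^{1/2}\|\mathbf R\,Dq\|_{HS}$. This proves part 3.

Finally, $e(p)=\nu\cdot\Psi_B(p)+\mathbf Sq(p)+\mathbf C(I-\mathbf Q)\mathbf Rq(p)$. The last term lies in $U_B$ because $\mathbf Cr_b=\mathbf P\mathbf 1_b$. ∎

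### 6.2. Bounds on the Partition Function

In this subsection and the next, $\Gamma=0$ and $\Lambda=s$ is small. Define

$$
a(s)=\limsup_{L\to\infty}\ \sup_{h\in\mathcal M,\ \|h\|\le\sqrt N}\frac{\langle\varphi,h\rangle}N,\qquad I(s)=\int_{\mathcal G}\exp\Big(-\frac{(1-s)\|\mathbf Pe\|^2+c_0s\|p\|^2}{2T}\Big)dp .
$$

**Proposition 6.2.** *There is a constant $C_0$ such that, whenever $s^2\ge C_0Tn(s)|\log s|$,*

$$
\log I(s)\le\log Z_s+CN\big(n(s)+Ta(s)^2/s\big).
$$

*Proof.* By (6.1) and the hypothesis, $\kappa|\log s|\lesssim s/(C_0T)$.

We first estimate $\langle\varphi,p\rangle=\langle\varphi,\bar p\rangle$. Write $\bar p=h+h'$ with $h\in\mathcal M$ and $h'\perp\mathcal M$. Since $\mathbf C\bar p=\mathbf P(\bar e-\bar q)$,

$$
\|h'\|\lesssim\|\mathbf C\bar p\|\lesssim\|\mathbf P\bar e\|+N^{-1/2}\|p\|^2 .
$$

Also $\|\varphi\|\lesssim\sqrt{\kappa N}$. Young's inequality and $\kappa T\lesssim s\lesssim n(s)$ now give

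$$
|\langle\varphi,p\rangle|\le\frac{\|\mathbf P\bar e\|^2}{4T}+\frac{c_0s\|p\|^2}{8T}+C\kappa\|p\|^2+CN\epsilon,\qquad \epsilon:=n(s)+\frac{Ta(s)^2}s .
$$

Given $p$, choose $B$ by Lemma 6.1 with $\eta=1/2$, and put $v=\Psi_B(p)$. Parts 1 and 3 of that lemma yield

$$
1\le s^{2|B|}J_B(p)\exp\big(|\langle\varphi,p\rangle|+C\kappa|\log s|\,\|p\|^2\big).
$$

If $C_0$ is large, the terms containing $\kappa\|p\|^2$ add up to at most $c_0s\|p\|^2/(8T)$. Parts 2 and 4 give $\|v\|\le2\|p\|$ and

$$
\|\mathbf Pe\|^2-\|\mathbf P\bar e\|^2=\operatorname{dist}(\mathbf Pe,\mathcal P)^2\ge\operatorname{dist}(\mathbf P\mathbf Cv,U_B+\mathcal P)^2 .
$$

Changing variables on each $\Omega_B$, we obtain

$$
I(s)\le e^{CN\epsilon}\sum_Bs^{2|B|}\int_{\mathcal G}\exp\Big(-\frac{(1-s)\operatorname{dist}(\mathbf P\mathbf Cv,U_B+\mathcal P)^2+cs\|v\|^2}{2T}\Big)dv .
$$

By Lemma A.2, each integral is at most

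$$
(2\pi T)^{\dim\mathcal G/2}\det\big((1-s)\mathbf C^*\mathbf P\mathbf C+cs\big)^{-1/2}(C/s)^{(|B|+m)/2}.
$$

Comparing eigenvalues shows that this determinant is at least $e^{-CNn(s)}\det(\mathbf A+s)$. The remaining sum over $B$ is at most $(C/s)^{m/2}e^{CNs}$. For large $L$ this is at most $e^{CNn(s)}$. ∎

**Proposition 6.3.** *Let $s^2\ge Tn(s)$, and let $h\in\mathcal M$ satisfy $|h_b|\le\ell_b/2$ for all $b$. Then*

$$
\log Z\ge\log Z_s-\sqrt s\,\langle\varphi,h\rangle-CNs^2/T .
$$

*Proof.* Write $\mathbf W=\mathbf W(h)$ and $X=\sqrt s\,\mathbf R\mathbf W$, so that $\|X\|\le1/2$. We use (3.5) with the Gaussian trial field

$$
p=\sqrt s\,h+\xi,\qquad \xi=(I+X)^{-1}v,\qquad v\sim\gamma_s .
$$

By (6.1) and (6.3),

$$
\operatorname{Ent}(v)-\operatorname{Ent}(p)=\log\det(I+X)\le\sqrt s\,\langle\varphi,h\rangle+CNn(s).
$$

The hypothesis, (3.1) and (3.4) give $T\lesssim s$ and $\mathbb E|\xi_b|^2\lesssim s$. Since $\mathbf C\xi=\mathbf Cv-\sqrt s\,\mathbf P\mathbf W\xi$, we also have $\mathbb E(\nu_b\cdot\xi_b)^2\lesssim T+s^2$. By (2.1),

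$$
e(p)=\mathbf Cv+\sqrt s\,\mathbf S\mathbf W\xi+z,\qquad z_b=\frac{s|h_b|^2+|\xi_b^\perp|^2}{2\ell_b}-\frac{2(\nu_b\cdot\xi_b)q_b+q_b^2}{2\ell_b}.
$$

The last two terms of $e(p)$ have mean squared norm $O(Ns^2)$. As $\|\mathbf S\mathbf C\|\le\sqrt s$,

$$
\big|\mathbb E\langle\mathbf Cv,\sqrt s\,\mathbf S\mathbf W\xi\rangle\big|\lesssim Ns^2.
$$

The first fraction in $z_b$ is even in $v$, so it is uncorrelated with $\mathbf Cv$. The second contributes at most $CN\sqrt T(\sqrt T+s)s\lesssim Ns^2$ to $\mathbb E\langle\mathbf Cv,z\rangle$. Thus $\mathbb E\|e\|^2\le\mathbb E\|\mathbf Cv\|^2+CNs^2$, and (3.5) gives the claim. ∎

### 6.3. The Exponent

Let $y=N^{-1}\mathbb E\|p\|^2$ under the Gibbs measure.

**Lemma 6.4.** *We have $\tau\lesssim y\lesssim\tau_\omega+T|\log T|$ and $y\gtrsim T^{1/(2-\theta)}$.*

*Proof.* The bounds $|p_b|^2/2-4\ell_b^2\le e_b^2\le|p_b|^2$ show that $Z\le C^N$ at temperature $1$, and that $Z\ge(2\pi T)^{\dim\mathcal G/2}$ at temperature $T$. Jensen's inequality then gives $\mathbb E\|e\|^2\lesssim NT|\log T|$. Together with (3.3), this yields $y\lesssim\tau_\omega+T|\log T|$.

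The vector $\mathbb Ee$ is periodic, and $\Pi\,\mathbb Ee=\Pi\,\mathbb Eq$ has entries of size $O(y)$. For periodic $\xi\in\mathcal G$, the identity $\mathbb E\,\partial_\xi H=0$ reads

$$
\langle\mathbb Ee,\mathbf C\xi\rangle=-\mathbb E\sum_be_b\nabla q_b\cdot\xi_b=O\big(Ny\max_b|\xi_b|\big).
$$

This bounds the component of $\mathbb Ee$ in the range of $\mathbf C$. Hence $\tau\lesssim y$.

Let $\beta=\nu_b+\nabla q_b$, which is a unit vector. The Hessian of $e_b^2/2$ is

$$
\beta\beta^{\mathsf T}+\frac{e_b}{\ell_b+e_b}(I-\beta\beta^{\mathsf T}).
$$

It is locally integrable because $d\ge2$. Since $e_b/(\ell_b+e_b)\le e_b/\ell_b$ and $e_b\ge-\ell_b$, it is bounded above by

$$
2\beta\beta^{\mathsf T}+(e_b/\ell_b)I\le4\nu_b\nu_b^{\mathsf T}+\big(C|p_b|^2+e_b/\ell_b\big)I. \tag{6.4}
$$

Therefore $\mathbb E\nabla^2H\lesssim\mathbf A+y$.

For a symmetric operator $\mathbf G$ on $\mathcal G$, integration by parts gives the Cramér–Rao inequality

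$$
(T\operatorname{Tr}\mathbf G)^2=\big(\mathbb E\langle p,\mathbf G\nabla H\rangle\big)^2\le Ny\cdot T\operatorname{Tr}\big(\mathbf G^2\,\mathbb E\nabla^2H\big). \tag{6.5}
$$

Taking $\mathbf G=(\mathbf A+y)^{-1}$, we find $Ny\gtrsim T\operatorname{Tr}(\mathbf A+y)^{-1}$. Put $s=T^{1/(2-\theta)}$. Either $y\ge s$, or this inequality and (3.1) give $y\gtrsim Tn(s)/s\gtrsim s$. ∎

*Proof of Theorem 4.1.* By (6.1), the limit of $N^{-1}\langle\varphi,h\rangle$ is the integral (3.2) restricted to eigenvalues larger than $s$. There are three cases.

- If $\theta\le1/2$, then $a(s)\lesssim\int_{\lambda>s}\lambda^{-1/2}d\rho$.
- If $\theta>1/2$ and the network is not driven, then $a(s)\lesssim\int_{\lambda\le s}\lambda^{-1/2}d\rho$.
- If the network is driven, then $a(s)\lesssim1$.

With $\vartheta=2-1/\alpha$, each case gives

$$
n(s)+\sqrt s\,a(s)\lesssim s^\vartheta|\log s|^C .
$$

*Upper bound.* Take $s=T^\alpha|\log T|^{C_1}$ with $C_1$ large. Then Propositions 6.2 and 6.3 apply, and $n(s)+Ta(s)^2/s\lesssim s^2/T$.

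Let $\sigma=s\omega$. Since $\mathbf P\sigma=0$, identity (3.3) gives

$$
H-\tfrac12\langle\sigma,e\rangle=\tfrac12\|e-\sigma\|^2-\tfrac12\|\sigma\|^2+\tfrac12\langle\sigma,e\rangle\ge\tfrac12(1-s)\|\mathbf Pe\|^2+\tfrac12c_0s\|p\|^2-CNs^2 .
$$

Jensen's inequality and the two propositions, with $h=0$, yield

$$
\frac{Ns\,\tau_\omega}{2T}\le\log\mathbb Ee^{\langle\sigma,e\rangle/2T}\le\log\frac{I(s)}Z+\frac{CNs^2}T\lesssim\frac{Ns^2}T .
$$

Thus $\tau_\omega\lesssim s$, and Lemma 6.4 gives $\tau\lesssim s$.

*Lower bound.* By Lemma 6.4 it suffices to prove $y\gtrsim T^\alpha$, and only the driven case remains. Fix $h$ as in Proposition 6.3 with $\Phi(h)<0$. Take $s=\delta T^{2/3}$ and $s'=T^{2/3}/\delta'$, where $\delta,\delta'\in(0,1)$ are fixed. Since $\theta>1/2$, both $n(s)|\log s|$ and $n(s')|\log s'|$ are $o(T^{1/3})$.

For small $\delta$, Proposition 6.3 gives

$$
\log Z\ge\log Z_s+N(c\sqrt\delta-C\delta^2)T^{1/3}\ge\log Z_s+c'NT^{1/3}.
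$$

The event $\|p\|^2\le2Ny$ has probability at least $1/2$. Hence $Z\le2e^{c_0s'Ny/T}I(s')$. Proposition 6.2 and $Z_{s'}\le Z_s$ now give

$$
c'T^{1/3}\le C\delta'T^{1/3}+\frac{Cy}{\delta'T^{1/3}}+o(T^{1/3}).
$$

Choosing $\delta'$ small, we conclude that $y\gtrsim T^{2/3}$. ∎

**Remark 6.5.** Consider any finite connected network on a torus, periodic or not. Suppose that the $\ell_b$ and the entries of a self-stress $\omega$ lie in $[c,C]$, and that $\dim\ker\mathbf C\ge cN$. Then

$$
\sqrt{T/|\log T|}\lesssim\tau_\omega\lesssim\sqrt{T|\log T|}.
$$

Indeed, the first paragraph of the proof of Lemma 6.4 still applies. It gives the upper bound and $y\lesssim\sqrt{T|\log T|}$. Now let $\mathbf G$ in (6.5) be the projection onto $\ker\mathbf C$. By (6.4), $T\lesssim y\sqrt{T|\log T|}$, and the lower bound follows.

### 6.4. The Limiting Free Energy

We now prove Theorem 4.2. Put $\sigma=t\varsigma$, $\mathbf D=\mathbf D_\sigma$ and

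$$
E_0=t^2\langle\varsigma,w\rangle-\tfrac12\|\sigma\|^2 .
$$

Choose a periodic $g_2\in g(\Gamma_2)+\mathcal G$ such that $\nu\cdot g_2$ is a self-stress. The configuration space is then $g+\mathcal G$, with $g=\sqrt t\,h+tg_2$.

We shall prove the two bounds

$$
\int_{g+\mathcal G}\exp\Big(-\frac HT+\frac{\|\bar e-\sigma\|^2}{4T}\Big)dp\le Z_\sigma\exp\Big(\frac{-E_0+o(Nt^2)}T\Big), \tag{6.6}
$$

$$
Z\ge Z_\sigma\exp\Big(\frac{-E_0-o(Nt^2)}T\Big). \tag{6.7}
$$

Together with Lemma 3.2, they give $f(\Gamma)=c_{T,L}+t^2\mathcal F(w)+o(t^2)$. By Jensen's inequality they also give $\mathbb E\|\bar e-\sigma\|^2=o(Nt^2)$. These two statements imply the theorem.

Set $\varepsilon=1/100$, $\Lambda=t^{1-\varepsilon}$ and $n_t=t^2/T$. Thus $n_t=1$ in Case I and $n_t=\sqrt t$ in Case II. In both cases

$$
n(t)\asymp n_t,\qquad T\kappa\lesssim t^{1+\varepsilon/2}. \tag{6.8}
$$

In Case I the rank assumption gives $N^{-1}\operatorname{rank}\mathbf S\to\rho((0,\Lambda])\lesssim\Lambda^c$.

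In Case II the operator $\mathbf C\mathbf C^*$ acts on horizontal bonds as the multiplier $\mu_1/(\mu_1+\mu_2)$, and symmetrically on vertical bonds. Let $\mathbf S'$ act on each row of horizontal bonds as the projection onto $\mu_1\le8\Lambda$, and symmetrically on columns. Then

$$
\mathbf S=\mathbf S\mathbf S',\qquad \operatorname{rank}\mathbf S'\lesssim N\sqrt\Lambda,\qquad \|\mathbf S\mathbf 1_b\|^2\lesssim\sqrt\Lambda .
$$

Moreover $(r_b)_b$ is parallel to $\nu_b$, so $\varphi=0$.

Call a quantity *negligible* if it is $O(t^c\mathcal K)$ for some $c>0$, uniformly in $p$, where

$$
\mathcal K=t\|p\|^2+n_t\|e\|^2+Nt^2 .
$$

The next lemma shows that $\mathbf Sq(p)$, the term not removed by Lemma 6.1, can be specified at negligible cost.

**Lemma 6.6.** *There is a subspace $U_*$ with $\dim U_*\lesssim t^cNn_t$ that has the following property. For every $p\in g+\mathcal G$ there are $B'\subset\mathfrak B$, $\zeta\in\mathbb Z^{\mathfrak B}$ and $z\in\operatorname{ran}\mathbf S$ such that*

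$$
\mathbf Sq(p)-z\in\sqrt t\,\mathbf S\zeta+\operatorname{span}\{\mathbf S\mathbf 1_b:b\in B'\}+U_*,
$$

*and both $T(|B'|+\|\zeta\|_1)$ and $t^{-\varepsilon}\|z\|^2$ are negligible.*

*Proof.* In Case I take $U_*=\operatorname{ran}\mathbf S$, $B'=\emptyset$, and $\zeta=z=0$.

In Case II let $B'=\{b:|p_b|>t^{1/8}\}$, so that $T|B'|\le t^{5/4}\|p\|^2$. Let $q'_b$ be $q_b$ evaluated at the projection of $p_b$ onto the ball of radius $t^{1/8}$. Then $q-q'$ is supported on $B'$.

Let $b,b'$ be opposite sides of a plaquette. The difference $p_{b'}-p_b$ equals the corresponding difference for the other two sides. Thus $|p_b-p_{b'}|$ is at most the sum of $|\nu\cdot p|\le|e|+q$ over the four sides. By (2.2),

$$
\sum_{b,b'\text{ opposite}}|q'_b-q'_{b'}|\lesssim\|p\|\,\|e\|+t^{1/8}\|p\|^2\lesssim t^{1/8}\|p\|^2+t^{-1/8}\|e\|^2 .
$$

Group the rows into blocks of consecutive rows, each containing between $t^{-1/16}$ and $3t^{-1/16}$ rows. On horizontal bonds, define $q''$ by copying the values of $q'$ from the first row of a block to its other rows. Treat vertical bonds in the same way, using columns.

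The vectors $\mathbf Sq''=\mathbf S\mathbf S'q''$ lie in a fixed space $U_*$ of dimension at most $CN\sqrt\Lambda\,t^{1/16}$. The remainder $x=q'-q''$ satisfies $t\|x\|_1\lesssim t^{1/16}\mathcal K$.

We approximate $x$ by Maurey's empirical method. Round each $x_b/\sqrt t$ independently to one of its two neighbouring integers $\zeta_b$, preserving the mean. With $z=\mathbf S(x-\sqrt t\,\zeta)$,

$$
\mathbb E\|\zeta\|_1=\|x\|_1/\sqrt t,\qquad \mathbb E\|z\|^2\le\sum_b\sqrt t\,|x_b|\,\|\mathbf S\mathbf 1_b\|^2\lesssim t^{1-\varepsilon/2}\|x\|_1 .
$$

Some realization is within a factor $3$ of both bounds. It has the required properties, since $3\varepsilon/2<1/16$. ∎

*Proof of (6.6).* Given $p$, choose $B$ by Lemma 6.1 with $\eta=t^{\varepsilon/8}$, and choose $B',\zeta,z$ by Lemma 6.6. Put

$$
v=\Psi_B(p)-g\in\mathcal G,\qquad j=|B|+|B'|+\|\zeta\|_1 .
$$

By (6.8), $Tj$ and $T\kappa\|p\|^2$ are negligible. So is $T\langle\varphi,p\rangle$: it vanishes in Case II, and in Case I it is $O(T\sqrt{\kappa N}\|p\|)=O(t^{\varepsilon/2}\mathcal K)$. Thus $-T\log(t^{2j}J_B)$ is bounded above by a negligible quantity.

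Next we show that $\langle g,\mathbf D(p-g)\rangle$ is negligible. The contribution of $tg_2$ is $O(\sqrt t\,\mathcal K)$. The functional $\langle h,\mathbf D\,\cdot\rangle$ vanishes on $\mathcal M$. In Case I this follows from the choice of $h$, and in Case II we have $\mathcal M=\{0\}$. The contribution of $\sqrt t\,h$ is therefore at most

$$
Ct^{3/2}\sqrt N\,\|\mathbf C(\bar p-g)\|\lesssim t^{3/2}\big(\sqrt N\|e\|+\|p\|^2+Nt\big)\lesssim t^{1/4}\mathcal K .
$$

Now (3.3) and $\|v-(p-g)\|\le\eta\|p\|$ give

$$
H=E_0+\tfrac12\|\bar e-\sigma\|^2+\tfrac12\|e-\bar e\|^2+\tfrac12\langle v,\mathbf Dv\rangle+\text{negligible}.
$$

By the two lemmas, $e-\bar e-z\in\mathbf Cv+\mathcal A$. Here $\mathcal A$ is an affine space, determined by $(B,B',\zeta)$, of dimension at most $j+\dim U_*+m$. Let $\mathbf M=\mathbf P+\sqrt{1-t^\varepsilon}\,\mathbf S$. Since $z\in\operatorname{ran}\mathbf S$,

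$$
\|e-\bar e\|^2\ge\operatorname{dist}(\mathbf M\mathbf Cv,-\mathbf M\mathcal A)^2-t^{-\varepsilon}\|z\|^2 .
$$

All negligible terms can be absorbed into the quadratic terms, because

$$
\mathcal K\lesssim n_t\|e-\sigma\|^2+\langle v,\mathbf Dv\rangle+Nt^2.
$$

For a sufficiently small $c>0$, the integrand in (6.6) is therefore at most $t^{2j}J_B(p)\,e^{(-E_0+o(Nt^2))/T}$ times

$$
\exp\Big(-\frac{(1-t^cn_t)\operatorname{dist}(\mathbf M\mathbf Cv,-\mathbf M\mathcal A)^2+(1-t^c)\langle v,\mathbf Dv\rangle}{2T}\Big).
$$

For each $(B,B',\zeta)$ we change variables on $\Omega_B$ and apply Lemma A.2. The matrix in the resulting determinant is at least $\mathbf A+\mathbf D-\mathbf Y$, where

$$
\mathbf Y=t^cn_t\mathbf A+t^\varepsilon\mathbf C^*\mathbf S\mathbf C+t^c\mathbf D\le\tfrac12(\mathbf A+\mathbf D).
$$

Its log-determinant falls below that of $\mathbf A+\mathbf D$ by at most

$$
2\operatorname{Tr}\big((\mathbf A+\mathbf D)^{-1}\mathbf Y\big)\lesssim t^cNn_t+t^\varepsilon\operatorname{rank}\mathbf S=o(Nn_t).
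$$

Finally,

$$
\sum_{B,B',\zeta}t^{2j}(C/t)^{(j+\dim U_*+m)/2}\le e^{CNt}(C/t)^{(\dim U_*+m)/2}=e^{o(Nn_t)} .
$$

Since $n_t=t^2/T$, this proves (6.6). ∎

*Proof of (6.7).* Put $\delta=t^{1/2-\varepsilon/16}$. Let $\tilde q_b$ be the composition of $q_b$ with the projection onto the ball of radius $\delta$. The map $\mathbf R\tilde q$ has Lipschitz constant $O(\Lambda^{-1/2}\delta)=o(1)$. For $v\sim\gamma_\sigma$, we may therefore define a trial field $p\in g+\mathcal G$ by

$$
p+\mathbf R\tilde q(p)=g+v .
$$

Its law is translation invariant, and $p$ is a $2$-Lipschitz function of $v$.

*Step 1: Tails.* The correction $\xi=p-g-v$ satisfies

$$
\|\xi\|\lesssim\Lambda^{-1/2}\delta^2\sqrt N=t^{1/2+3\varepsilon/8}\sqrt N .
$$

By translation invariance, $|\mathbb E\xi_b|=o(\delta)$. Each $\xi_b$ is an $O(\sqrt\kappa\,\delta)$-Lipschitz function of $v$, and the covariance of $v$ is at most $CT/t$. By Gaussian concentration and (6.8), $\xi_b-\mathbb E\xi_b$ is sub-Gaussian with variance parameter $O(t^{\varepsilon/2}\delta^2)$.

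Also $|g_b|^2+\mathbb E|v_b|^2\lesssim t$ by (3.4). Hence truncation at radius $\delta$ has probability at most $\exp(-t^{-c})$, both for $p_b$ and for $g_b+v_b$. It changes the moments below by $O(t^{10})$ per bond.

*Step 2: Entropy.* By (6.3),

$$
\operatorname{Ent}(v)-\operatorname{Ent}(p)\le\mathbb E\sum_b\nabla\tilde q_b(p_b)\cdot(r_b)_b+CN\kappa\delta^2 .
$$

In Case I the expectation is $O(N\sqrt\kappa\,\delta)$. In Case II it is $O(N\sqrt\kappa\,\delta^2)$, by (2.2), Step 1 and the fact that $(r_b)_b$ is parallel to $\nu_b$. In both cases (6.8) gives

$$
T\big(\operatorname{Ent}(v)-\operatorname{Ent}(p)\big)\le o(Nt^2).
$$

*Step 3: Energy.* Since $\nu\cdot g$ is a self-stress,

$$
e(p)=\mathbf Cv+\mathbf S\big(\nu\cdot g+\tilde q(p)\big)+(q-\tilde q)(p).
$$

Put $Y_b=|g_b+v_b|^2/(2\ell_b)$. We have

$$
\|\tilde q(p)-\tilde q(g+v)\|\lesssim\delta\|\xi\|\lesssim t^{1+5\varepsilon/16}\sqrt N.
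$$

By (2.1) and (3.4), also $\mathbb E\|q(g+v)-Y\|^2\lesssim NT^2$.

For $x\in\mathbb R^{\mathfrak B}$, let $V_x$ be the covariance of $(v_b)_{b\in\operatorname{supp}x}$. The Gaussian Poincaré inequality gives

$$
\operatorname{Var}\langle x,Y\rangle\lesssim t\,\|V_x\|\,\|x\|^2 .
$$

In Case I, $\|V_x\|\lesssim T/t=t$. In Case II, suppose that $x$ is supported on one row of horizontal bonds. Then

$$
\|V_x\|\lesssim T+T\max_{k_1\ne0}\frac1L\sum_{k_2}\frac{\mu_1}{\mu_2+\sigma_1\mu_1}\lesssim\frac T{\sqrt t}=t,
$$

and the same holds for columns.

Sum the variance bound over an orthonormal basis of $\operatorname{ran}\mathbf S$ in Case I. In Case II use a basis of $\operatorname{ran}\mathbf S'$ whose elements are supported on single rows or columns. This gives $\mathbb E\|\mathbf S(Y-\mathbb EY)\|^2\lesssim Nt^2\Lambda^c$, with $c=1/2$ in Case II.

Consequently $z=\mathbf S(\tilde q(p)-\mathbb EY)$ satisfies $\mathbb E\|z\|^2=o(Nt^2)$. In Case II we have the stronger bound $\mathbb E\|z\|^2\lesssim Nt^{2+5\varepsilon/8}$.

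Moreover, $\mathbb E\|\mathbf S\mathbf Cv\|^2\le T\operatorname{rank}\mathbf S$. This is $O(Nt^2)$ in Case I and $O(Nt^{2-\varepsilon/2})$ in Case II. By Cauchy–Schwarz, $\mathbb E\langle\mathbf Cv,z\rangle=o(Nt^2)$ in both cases.

Lemma 3.2 and (3.6) give, in the maximum norm,

$$
\mathbf S(\nu\cdot g+\mathbb EY)=t\,\Pi\big(w+\psi'(\varsigma)\big)+o(t)=\sigma+o(t).
$$

As $v$ is centred, we conclude that

$$
\mathbb E\|e(p)\|^2=\mathbb E\|\mathbf Cv\|^2+\|\sigma\|^2+o(Nt^2).
$$

Lemma 3.2 and (3.6) also give

$$
\tfrac12\mathbb E\langle v,\mathbf Dv\rangle=\|\sigma\|^2-t^2\langle\varsigma,w\rangle+o(Nt^2).
$$

Inserting these two formulas and Step 2 into (3.5) proves (6.7). This completes the proof of Theorem 4.2. ∎

## Appendix A. Two Lemmas from Linear Algebra

The first lemma is a column selection estimate of the kind studied in [3, 6]. We include a proof by the barrier method of [2].

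**Lemma A.1.** *Let $(a_b)$ be finitely many vectors in a Euclidean space, and let $\eta>0$. There is an index set $B$ with $|B|\le3\eta^{-2}\sum_b\|a_b\|^2$ such that*

$$
\sum_b\langle a_b,\xi\rangle^2\le\eta^2\|\xi\|^2\qquad\text{for all }\xi\perp\{a_b:b\in B\}.
$$

*Proof.* Let $M=\sum_ba_ba_b^{\mathsf T}$ and $F_0=\operatorname{Tr}M$. If $F_0\le\eta^2$, take $B=\emptyset$.

Otherwise we maintain a subspace $U$ and a number $x\ge0$ with $I-xM_U>0$, where $M_U$ is the compression of $M$ to $U$. Let $G=(I-xM_U)^{-1}$ on $U$, extended by zero. We also maintain the bound $F:=\operatorname{Tr}(GM)\le F_0$. Initially $x=0$ and $U$ is the whole space.

In each step, first increase $x$ by $\delta=1/(2F_0)$. The eigenvalues $y_i\le F_0$ of $GM_U$ become $y_i'=y_i/(1-\delta y_i)\le2y_i$, so positivity is preserved. The new potential $F'$ satisfies

$$
F'\le2F_0,\qquad F'-F=\delta\sum_iy_iy_i'\le\delta\operatorname{Tr}\big((G'M)^2\big).
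$$

If $M_U=0$, stop. Otherwise replace $U$ by $U\cap a_b^\perp$ for some $b$ with $a_b^{\mathsf T}G'a_b>0$. This changes $G'$ to

$$
G'-\frac{G'a_ba_b^{\mathsf T}G'}{a_b^{\mathsf T}G'a_b},
$$

and lowers the potential by $a_b^{\mathsf T}G'MG'a_b/(a_b^{\mathsf T}G'a_b)$.

Summed over $b$, the numerators give $\operatorname{Tr}((G'M)^2)$ and the denominators give $F'$. Some choice of $b$ therefore lowers the potential by at least $\delta\operatorname{Tr}((G'M)^2)$, which restores $F\le F_0$.

After $j$ steps, $\|M_U\|<2F_0/j$. Take $j=\lceil2F_0/\eta^2\rceil$. ∎

**Lemma A.2.** *Let $M:\mathcal G\to\mathbb R^{\mathfrak B}$ satisfy $\|M\|\le1$, let $\mathbf D\ge sI$ with $s>0$, and let $\mathcal A$ be an affine subspace of dimension at most $j$. Then*

$$
\int_{\mathcal G}\exp\Big(-\frac{\operatorname{dist}(Mv,\mathcal A)^2+\langle v,\mathbf Dv\rangle}{2T}\Big)dv\le\frac{(2\pi T)^{\dim\mathcal G/2}\,(1+1/s)^{j/2}}{\det(M^*M+\mathbf D)^{1/2}} .
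$$

*Proof.* Let $Q$ be the orthogonal projection onto the directions of $\mathcal A$. The numerator in the exponent is a nonnegative quadratic polynomial whose quadratic part is $M^*(I-Q)M+\mathbf D\ge sI$. The matrix $M^*QM$ has rank at most $j$ and norm at most $1$. Adding it multiplies the determinant by at most $(1+1/s)^j$. ∎
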